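\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\qed}{\qquad$\square$\par\medskip}
\newcommand{\proof}{\noindent\textbf{Proof.}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vc}{vec}
\begin{document}
\begin{center}
{\large\textbf{Pfaffian Solutions to the Semi-discrete Modified KdV Flow\\[1mm]
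of Discrete Curves and Their Density}}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We give explicit soliton and breather motions of discrete curves under the semi-discrete modified KdV flow in Euclidean space of any dimension. They are ratios of Pfaffians whose denominator never vanishes, and in the plane they reduce to the solutions of Inoguchi, Kajiwara, Matsuura and Ohta. We then show that every motion, without any condition at infinity, is a locally uniform limit of soliton motions. Finally we determine exactly which sets of soliton parameters suffice for this. The criterion is the divergence of a series of M\"untz type.
\end{abstract}

\section{Introduction}
Soliton equations often arise in differential geometry as conditions for a curve or a surface to admit a deformation of a prescribed kind. The modified KdV (mKdV) equation, for instance, governs a motion of plane curves which preserves arc length, and its B\"acklund transformation carries a curve to another one at constant distance. Much of this structure survives when curves are replaced by polygons.

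This paper deals with the continuous motion of discrete curves. Doliwa and Santini \cite{DS} related such motions to the Ablowitz-Ladik hierarchy, and Hoffmann and Kutz \cite{HK} obtained the semi-discrete mKdV equation from the tangential flow of discrete plane curves. Inoguchi, Kajiwara, Matsuura and Ohta \cite{IKMO} represented this flow by a $\tau$ function and constructed its multi-soliton and multi-breather solutions as Casorati determinants. Related flows of discrete curves in $\R^3$ were studied later in \cite{IKMO2,HIKMO,KKP}, and a description of plane motions by Darboux transformations was given in \cite{CRS}.

In higher dimensions the curvature obeys a coupled semi-discrete mKdV equation. For coupled mKdV equations and their discretizations, Pfaffian solutions were found by Iwao and Hirota \cite{IH,Hirota}, the inverse scattering method with anticommuting matrices by Tsuchida, Ujino and Wadati \cite{TUW}, and superposition formulas by Adler and Postnikov \cite{AP}. See also \cite{FMO} for Pfaffian solutions to a semi-discrete multi-component short pulse equation.

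Soliton solutions are very special, and one may ask how much of the general solution they capture. For the KdV equation, limits of soliton solutions were studied by Marchenko \cite{Marchenko} and by Gesztesy, Karwowski and Zhao \cite{GKZ}. For the focusing Ablowitz-Ladik lattice, a soliton gas has recently been analyzed in \cite{CFWYZ}. We know of no earlier result which identifies the limits of the soliton motions of \cite{IKMO}, or which decides the parameters needed to reach all motions.

The present paper has two purposes. The first is to extend the explicit solutions of \cite{IKMO} to curves in $\R^d$ for every $d\geq2$, and to prove that they have no singularities. The second is to show that these solutions are complete, in a sharp form. In the notation of \cite{IKMO}, let $\epsilon$ be the segment length and let the soliton parameters $p_j$ be taken from a set $\mathcal{P}\subset(0,\infty)\setminus\{1/\epsilon\}$. We prove that the multi-soliton motions are dense, up to congruence, among \textit{all} motions if and only if
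\begin{equation}\label{intro}
 \sum_{p\in\mathcal{P}}\frac{p\,|1-\epsilon p|}{(1+\epsilon p)^3}=\infty .
\end{equation}
No decay, periodicity or boundedness of the curvature is assumed, and no breathers are needed. This holds in every dimension, and in particular for the Casorati determinant solutions themselves.

The plan is as follows. Section 2 introduces the motion and its linear problem, and Section 3 its B\"acklund transformations. In Section 4 we express the $N$-fold transform of an arbitrary motion by a Pfaffian $\tau$ function. Section 5 applies this formula to the straight line. The density theorem is proved in Section 6. Two analytic lemmas used there are established in the Appendix.

\section{Continuous Motion of Discrete Curves}
We fix $d\geq 2$ and write ${}'=d/ds$.
\begin{definition}\rm
A family $\gamma_l(s)\in\R^d$ ($l\in\mathbb{Z}$, $s\in\R$) is called a \textit{motion} of segment length $\epsilon$ if the vectors $T_l=(\gamma_{l+1}-\gamma_l)/\epsilon$ satisfy $|T_l|=1$, $T_l+T_{l-1}\neq0$ and
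\begin{equation}\label{flow}
 \gamma_l'=v_l:=\frac{T_l+T_{l-1}}{1+\ip{T_l}{T_{l-1}}}.
\end{equation}
\end{definition}
For $d=2$ this is the motion considered in \cite{HK,IKMO}. Dividing $\gamma$ and $s$ by $\epsilon$, we assume from now on that $\epsilon=1$.

We multiply vectors in the Clifford algebra defined by $ab+ba=2\ip{a}{b}$, so that $a^{-1}=a/|a|^2$ for $a\ne0$. Letting the algebra act on itself from the left, we regard its elements as real matrices of size $2^d$. A vector $a$ is then a symmetric matrix with eigenvalues $\pm|a|$ of equal multiplicity. The normalized trace $\tr$ gives the scalar part of an element, and $\vc$ denotes its vector part. The space $\g=\R^d\oplus\Lambda^2\R^d$ of vectors and bivectors is a Lie algebra. The product $\ip{\ }{\ }$ is extended bilinearly to $\C^d$. In this notation
\begin{equation}\label{basic}
 v_l=2(T_l+T_{l-1})^{-1},\quad v_lT_{l-1}=T_lv_l,\quad
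 \ip{v_l}{T_l}=\ip{v_l}{T_{l-1}}=1,\quad T_l'=v_{l+1}-v_l .
\end{equation}
Let $\Sigma$ be the connected manifold of pairs of unit vectors with nonzero sum.
\begin{lemma}\label{lem:free}
Every smooth map $(T_{-1},T_0)$ from an interval into $\Sigma$ belongs to a motion on that interval, which is unique up to translation. For $-n-1\leq l\leq n$, $T_l$ is a smooth function of $(T_{-1},T_0)$ and its derivatives up to order $n$.
\end{lemma}
\proof By (\ref{basic}) we must put $v_{l+1}=v_l+T_l'$ and $T_{l+1}=2v_{l+1}^{-1}-T_l$ for $l=0,1,\ldots$. Since $\ip{v_{l+1}}{T_l}=1$, the vector $T_{l+1}$ is well defined, has length $1$ and differs from $-T_l$. The negative direction is similar.\qed

We use the linear problem
\begin{equation}\label{lax}
 \phi_{l+1}=(\lambda-T_l)\phi_l,\qquad \phi_l'=-v_l\phi_{l-1}\qquad(\lambda\neq\pm1).
\end{equation}
The second equation reads $\phi_l'=V_l\phi_l$ with $V_l=-v_l(\lambda-T_{l-1})^{-1}=-(\lambda-T_l)^{-1}v_l$. The system is compatible, because $V_{l+1}(\lambda-T_l)-(\lambda-T_l)V_l=v_l-v_{l+1}=-T_l'$. We have
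\begin{equation}\label{V0}
 V_0=-\frac{P_+}{\lambda-1}+\frac{P_-}{\lambda+1},\qquad
 P_\pm=\frac12(T_0\pm1)v_0=\frac12v_0(T_{-1}\pm1).
\end{equation}
By (\ref{basic}), $P_\pm$ is the projection onto $\ker(T_0\mp1)$ along $\ker(T_{-1}\pm1)$, and $P_\pm-\frac12\in\g$.

\begin{remark}\rm
Define a frame by the compatible equations $R_l=T_lv_lR_{l-1}$ and $2R_l'=(1-v_lv_{l+1})R_l$ with $R_0(0)=1$. Then $e=R_l^{-1}T_lR_l$ is constant. The vector $u_l=R_l^{-1}(T_l-v_l)R_l\in e^\perp$ has length $|\tan(K_l/2)|$, where $K_l$ is the turning angle. The compatibility of $R_{l-1}^{-1}R_l=1+u_le$ and $2R_l^{-1}R_l'=(u_l+u_{l+1})e+u_lu_{l+1}$ is the \textit{coupled semi-discrete mKdV equation}
\[
 2u_l'=(1+|u_l|^2)(u_{l+1}-u_{l-1}).
\]
In what follows we work with the curves directly.
\end{remark}

\section{B\"acklund Transformations}
For a single polygon in $\R^d$, the transformation below is the discrete bicycle transformation, whose permutability is known \cite{TT}. For plane motions see \cite{HK,IKMO}, and for the vector superposition formula see also \cite{Schief,AP}. We include proofs in the form that we need.

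\begin{proposition}\label{prop:BT}
Let $\gamma$ be a motion, and let $x^\circ\in\R^d$ have length $r\neq0,1$. There is a unique solution $x_l(s)\in\R^d$ with $x_0(0)=x^\circ$ to
\begin{align}
 &(x_{l+1}+T_l)(x_l-T_l)=r^2-1,\label{B1}\\
 &(r^2-1)(v_l+x_l')=(x_l-T_l)\,v_l\,(x_l+T_{l-1}).\label{B2}
\end{align}
It satisfies $|x_l|=r$, and $\widetilde\gamma=\gamma+x$ is a motion. If $\phi$ solves (\ref{lax}) for $\gamma$, then $(\lambda-x_l)\phi_l$ solves it for $\widetilde\gamma$. We call $x$ a B\"acklund vector of $\gamma$ of radius $r$.
\end{proposition}
\proof Put $k=r^2-1$. By (\ref{basic}), equation (\ref{B2}) for $l=0$ is
\[
 kx_0'=2\ip{x_0}{v_0}(x_0-T_0)+\bigl(2\ip{x_0}{T_0}-|x_0|^2-r^2\bigr)v_0 .
\]
It gives $k\ip{x_0}{x_0'}=\ip{x_0}{v_0}(|x_0|^2-r^2)$. Hence $x_0$ exists for all $s$ and has length $r$. Put $w_l=x_l-T_l$ and $h_l=x_{l+1}+T_l$. If $|x_l|=r$, then (\ref{B1}) means $x_{l+1}=w_lx_lw_l^{-1}$. If $|x_{l+1}|=r$, it means $x_l=h_l^{-1}x_{l+1}h_l$. So (\ref{B1}) defines every $x_l$, with $|x_l|=r$, and $\widetilde T_l=h_l-x_l=w_lT_lw_l^{-1}$ is a unit vector.

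Equation (\ref{B2}) says that $\widetilde\gamma_l'$ equals $\widetilde v_l:=w_lv_lw_{l-1}^{-1}$. Differentiating $h_l=kw_l^{-1}$, we get
\[
 \widetilde\gamma_{l+1}'-v_l=-kw_l^{-1}(\widetilde\gamma_l'-v_{l+1})w_l^{-1}.
\]
The same relation holds with $\widetilde v$ in place of $\widetilde\gamma'$. Indeed, after multiplication by $w_l$ from the right it becomes $v_l(h_{l-1}-w_l)=(h_l-w_{l+1})v_{l+1}$, and both sides equal $2$ since $h_{l-1}-w_l=2v_l^{-1}$. Thus (\ref{B2}) propagates from $l=0$ to all $l$. Moreover
\[
 \widetilde T_l+\widetilde T_{l-1}=h_l-w_{l-1}=w_{l-1}(h_{l-1}-w_l)w_l^{-1}=2\widetilde v_l^{\,-1},
\]
so that $\widetilde\gamma$ is a motion.

Finally let $\widetilde\phi_l=(\lambda-x_l)\phi_l=\phi_{l+1}-w_l\phi_l$. From $\widetilde T_lx_l-x_{l+1}T_l=h_lw_l-k=0$ we have $(\lambda-\widetilde T_l)(\lambda-x_l)=(\lambda-x_{l+1})(\lambda-T_l)$, which is the first equation of (\ref{lax}). The second follows from $\widetilde\phi_l'=-v_{l+1}\phi_l-(\widetilde v_l-v_{l+1})\phi_l+w_lv_l\phi_{l-1}=-\widetilde v_l\widetilde\phi_{l-1}$.\qed

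\begin{lemma}\label{lem:eigen}
Let $r>0$, $r\ne1$, and let $\phi\neq0$ solve (\ref{lax}) at $\lambda=r$. If a B\"acklund vector $x$ satisfies $x\phi=r\phi$ at one point $(l,s)$, it does so everywhere. Conversely, an $\R^d$-valued function $x$ with $x\phi=r\phi$ everywhere is a B\"acklund vector of radius $r$.
\end{lemma}
\proof The first claim holds because $(r-x)\phi$ solves the linear problem for $\widetilde\gamma$. For the second, let $\hat x$ be the B\"acklund vector with $\hat x_0(0)=x_0(0)$. Then $(x-\hat x)\phi=0$ everywhere. Since nonzero vectors are invertible, $x=\hat x$.\qed

For vectors $x,a$ of different lengths we write
\begin{equation}\label{conj}
 x^{[a]}=(x-a)\,x\,(x-a)^{-1}=(|x|^2-|a|^2)(x-a)^{-1}-a .
\end{equation}
The map $x\mapsto x^{[a]}$ preserves length, and its inverse is $x\mapsto x^{[-a]}$.
\begin{proposition}\label{prop:perm}
If $x$ and $a$ are B\"acklund vectors of $\gamma$ with different radii, then $x^{[a]}$ is a B\"acklund vector of $\gamma+a$.
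\end{proposition}
\proof Take a solution $\phi\ne0$ at $\lambda=r=|x|$ with $x\phi=r\phi$. Then $\widetilde\phi=(r-a)\phi=(x-a)\phi$ is a nonzero solution for $\gamma+a$, and $x^{[a]}\widetilde\phi=r\widetilde\phi$. Now apply Lemma \ref{lem:eigen}.\qed

Let $x_1,\ldots,x_N$ be B\"acklund vectors of $\gamma$ with distinct radii $r_1,\ldots,r_N$. Here the subscript labels the vectors, and $(l,s)$ is suppressed. Put $y_1=x_1$, $y_2=x_2^{[y_1]}$, $y_3=(x_3^{[y_1]})^{[y_2]}$ and so on, and
\begin{equation}\label{XG}
 X(x_1,\ldots,x_N)=y_1+\cdots+y_N,\qquad G(\lambda)=(\lambda-y_N)\cdots(\lambda-y_1).
\end{equation}
By Propositions \ref{prop:BT} and \ref{prop:perm}, $\gamma+X$ is a motion, the \textit{$N$-fold transform} of $\gamma$. The matrix $G$ maps solutions of (\ref{lax}) for $\gamma$ to solutions for $\gamma+X$. Following an eigenvector through the factors of $G$, as in the last proof, we also see that
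\begin{equation}\label{kernel}
 x_j\phi=\pm r_j\phi\quad\Longrightarrow\quad G(\pm r_j)\phi=0 .
\end{equation}

\section{Representation Formula in terms of Pfaffians}
Consider triples $(\mu_j,\xi_j,\eta_j)\in\C\times\C^d\times\C$ ($j=1,\ldots,N$) such that the $\mu_j$ are distinct and nonzero, and
\begin{equation}\label{null}
 \ip{\xi_j}{\xi_j}=\mu_j\eta_j^2,\qquad(\xi_j,\eta_j)\neq0 .
\end{equation}
If $N$ is odd, we adjoin the triple $(\mu_0,\xi_0,\eta_0)=(0,0,1)$. Define a skew-symmetric matrix $A$ of even order, a scalar $\tau$ and a vector $\sigma\in\C^d$ by
\begin{equation}\label{tau}
 A_{jk}=\frac{(\mu_j+\mu_k)\eta_j\eta_k-2\ip{\xi_j}{\xi_k}}{\mu_k-\mu_j}\ \ (j\neq k),\quad
 \tau=\Pf A,\quad
 \sigma=\Pf\begin{bmatrix}A&\xi&\eta\\-{}^t\xi&0&0\\-{}^t\eta&0&0\end{bmatrix}.
\end{equation}
The last Pfaffian is linear in the column $\xi=(\xi_j)$ and is taken componentwise. If $\tau\neq0$, the block formula for Pfaffians gives
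\begin{equation}\label{ratio}
 \frac{\sigma}{\tau}=\sum_jz_j\xi_j,\qquad\text{where }Az=\eta .
\end{equation}
This ratio is unchanged when a pair $(\xi_j,\eta_j)$ is multiplied by a nonzero scalar.

\begin{theorem}\label{thm:rep}
Let $x_1,\ldots,x_N$ be B\"acklund vectors of a motion $\gamma$ with distinct radii $r_j$, and take $(\mu_j,\xi_j,\eta_j)=(r_j^2,x_j,1)$, so that $A_{jk}=|x_j-x_k|^2/(r_k^2-r_j^2)$. Then $\tau$ never vanishes, and the $N$-fold transform of $\gamma$ is $\gamma+\sigma/\tau$.
\end{theorem}
Skew-symmetric determinants play a similar role in the theory of vector-valued rational interpolants \cite{GMJ}, which is also built on the inverse $a/|a|^2$. We first prove the nonvanishing, in a form which will cover breathers.
\begin{lemma}\label{lem:nonzero}
If the set of triples is invariant under complex conjugation, then $\tau\neq0$ and $\sigma/\tau\in\R^d$.
\end{lemma}
\proof Conjugation induces an involution $j\mapsto j^*$ of the indices. Suppose that $\tau=0$. Since $A$ is skew-symmetric of even order, $\dim\ker A\geq2$. So the equations $Az=0$, $\sum z_j\eta_j=0$ have a nonzero solution. Their solution space is invariant under $(z_j)\mapsto(\overline{z_{j^*}})$, so we may assume $z_{j^*}=\overline{z_j}$. Then
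\[
 \rho(\mu)=\sum_j\frac{z_j\xi_j}{\mu-\mu_j},\qquad \vartheta(\mu)=\sum_j\frac{z_j\eta_j}{\mu-\mu_j}
\]
are real for real $\mu$. The rational function $\ip{\rho}{\rho}-\mu\vartheta^2$ vanishes at infinity and has no double poles by (\ref{null}). Its residue at $\mu_k$ is
\[
 2z_k\sum_{j\neq k}z_j\frac{\ip{\xi_k}{\xi_j}-\mu_k\eta_k\eta_j}{\mu_k-\mu_j}-z_k^2\eta_k^2
 =z_k(Az)_k-z_k\eta_k\sum_jz_j\eta_j=0 .
\]
Hence it vanishes identically. Taking $\mu<0$, we get $\rho=0$ and $\vartheta=0$. Thus $z=0$, a contradiction. The unique solution of $Az=\eta$ satisfies $z_{j^*}=\overline{z_j}$, so (\ref{ratio}) is real.\qed

\noindent\textbf{Proof of Theorem \ref{thm:rep}.}\ Put $\nu=1$ for even $N$ and $\nu=0$ for odd $N$. We show by induction that there are numbers $z_1,\ldots,z_N$ with
\begin{equation}\label{induct}
 X=\sum_{j=1}^Nz_jx_j,\qquad \sum_{j=1}^Nz_j=1-\nu,\qquad \sum_{k=1}^NA_{jk}z_k=\nu\quad(j=1,\ldots,N).
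\end{equation}
This gives the theorem by Lemma \ref{lem:nonzero} and (\ref{ratio}). For odd $N$ we have $A_{0k}=1$ and take $z_0=-1$.

For $N=1$ take $z_1=1$. For $N\geq 2$ and $j\geq2$, put $t_j=A_{1j}\neq0$ and $\widetilde x_j=x_j^{[x_1]}=(x_j-x_1)/t_j-x_1$. Then $X=x_1+X(\widetilde x_2,\ldots,\widetilde x_N)$. Since $|x_j-x_1|^2=(\mu_j-\mu_1)t_j$, we have
\[
 |\widetilde x_j-\widetilde x_k|^2=\frac{|x_j-x_k|^2}{t_jt_k}+\Bigl(\frac1{t_j}-\frac1{t_k}\Bigr)(\mu_j-\mu_k),
 \quad\text{that is,}\quad \widetilde A_{jk}=\frac{A_{jk}+t_j-t_k}{t_jt_k}.
\]
Let $\widetilde z_j$ satisfy (\ref{induct}) for $\widetilde x_2,\ldots,\widetilde x_N$, with $1-\nu$ in place of $\nu$. Put $z_j=\widetilde z_j/t_j$ for $j\geq2$ and $z_1=1-\nu-\sum_{j\geq2}z_j$. Since $\sum_{j\ge2} t_jz_j=\nu$, the first two equations of (\ref{induct}) hold, and so does the third for $j=1$. For $j\geq2$, the relation $\sum_{k\geq2}(A_{jk}+t_j-t_k)z_k=(1-\nu)t_j$ becomes $\sum_{k\geq2}A_{jk}z_k-t_jz_1=\nu$, which is the third equation.\qed

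\section{Explicit Solutions}
Fix a unit vector $e$, and put $E_\pm=(1\pm e)/2$ and
\begin{equation}
 \psi_l(s;r)=\left(\frac{r-1}{r+1}\right)^l\exp\bigl(-\omega(r)s\bigr),\qquad \omega(r)=\frac1{r-1}+\frac1{r+1}.
\end{equation}
\begin{theorem}\label{thm:sol}
Let $r_1,\ldots,r_N\in\C\setminus\{1\}$ be distinct with $\re r_j>0$, and let $a_j\in\C^d$ satisfy $\ip{a_j}{e}=0$. Assume that the set of pairs $(r_j,a_j)$ is invariant under complex conjugation. Define $\tau$ and $\sigma$ by (\ref{tau}) with
\begin{equation}\label{data}
 \mu_j=r_j^2,\quad \xi_j=r_j\bigl\{(\ip{c_j}{c_j}-1)e+2c_j\bigr\},\quad \eta_j=\ip{c_j}{c_j}+1,\quad c_j=a_j\psi_l(s;r_j).
\end{equation}
Then $\tau\neq0$ for all $(l,s)\in\mathbb{Z}\times\R$, and
\begin{equation}\label{solution}
 \gamma_l(s)=(l+s)e+\frac{\sigma}{\tau}
\end{equation}
is a motion in $\R^d$.
\end{theorem}
If all parameters are real, we call (\ref{solution}) an \textit{$N$-soliton motion} with radii $r_j$. Each conjugate pair of non-real parameters contributes a \textit{breather}.

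\medskip
\proof Condition (\ref{null}) is immediate. By Lemma \ref{lem:nonzero}, $\tau\neq0$ and $\gamma$ is real. Suppose first that all parameters are real, and put $x_j=\xi_j/\eta_j$. Using $c_jE_\pm=E_\mp c_j$, we find
\begin{equation}\label{vac}
 x_j(1+c_j)E_-=r_j(1+c_j)E_-,\qquad x_j(1-c_j)E_+=-r_j(1-c_j)E_+ .
\end{equation}
The straight line $(l+s)e$ is a motion with $P_\pm=E_\pm$. Its linear problem at $\lambda=r_j$ is solved by the columns of $(r_j+1)^l\exp(s/(r_j+1))(1+c_j)E_-$. By Lemma \ref{lem:eigen}, $x_j$ is a B\"acklund vector of the line, and by Theorem \ref{thm:rep}, (\ref{solution}) is the $N$-fold transform.

After clearing denominators, the equations $T_l^2=1$ and $\gamma_l'(T_l+T_{l-1})=2$ are holomorphic in $(r_j,a_j)$ on the connected domain where the $r_j$ are distinct, $r_j\ne1$ and $\re r_j>0$. They hold at the real points, hence everywhere. The second equation shows in particular that $T_l+T_{l-1}\neq0$.\qed

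\begin{remark}\label{rem:plane}\rm
For $\R^2=\C$ and $e=1$ we recover the solutions of \cite[Theorem 4.1]{IKMO} at $y=0$, with $r_j=1/p_j$ and $a_j=\overline{\beta_j}/\alpha_j$ in the soliton case ($p_j>0$, $\alpha_j\neq0$). Indeed, those curves are $l+s+Z^{\{1,\ldots,N\}}$, where $Z^J=-\partial_y\log W_J$ and $W_J$ is the Wronskian in $y$ of the functions $g_j=\overline{f^{(j)}_{N-1}}$ ($j\in J$). Since $\partial_y^2g_j=r_j^2g_j$, Crum's theorem gives the usual superposition formula
\[
 (Z^{J\cup\{i,j\}}-Z^J)(Z^{J\cup\{j\}}-Z^{J\cup\{i\}})=r_j^2-r_i^2 ,
\]
with multiplication in $\C$. Let $X^J$ be $Z^J$ conjugated $N-|J|$ times. The Clifford inverse of a complex number $z$ is $1/\overline z$, so the $X^J$ obey the recursion (\ref{conj}), (\ref{XG}). Their initial values are $X^\emptyset=0$ and $X^{\{j\}}=-r_j(1-c_j)/(1+c_j)=\xi_j/\eta_j$. The breathers correspond by analytic continuation.
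\end{remark}

\section{Limits of Soliton Motions}
We say that motions $\gamma^{(n)}$ \textit{converge} to a motion $\gamma$ if $\gamma^{(n)}_l(s)\to\gamma_l(s)$ locally uniformly in $s$ for each $l$. By (\ref{flow}), all derivatives in $s$ then converge in the same way. For $\cR\subset(0,\infty)\setminus\{1\}$, let $\cS(\cR)$ be the set of translates of soliton motions whose radii lie in $\cR$. Here $N$, $e$ and the $a_j$ are arbitrary.

\begin{theorem}\label{thm:muntz}
The set $\cS(\cR)$ is dense in the set of all motions in $\R^d$ if and only if
\begin{equation}\label{muntz}
 \sum_{r\in\cR}\frac{r\,|r-1|}{(r+1)^3}=\infty .
\end{equation}
\end{theorem}
With $r=1/(\epsilon p)$ this is condition (\ref{intro}), and Remark \ref{rem:plane} gives the statement for the solutions of \cite{IKMO}. The theorem is a direct consequence of the following three propositions.
\begin{proposition}\label{prop:runge}
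Every motion is a limit of translates of soliton motions.
\end{proposition}
\begin{proposition}\label{prop:suff}
If (\ref{muntz}) holds, every soliton motion lies in the closure of $\cS(\cR)$.
\end{proposition}
\begin{proposition}\label{prop:nec}
If (\ref{muntz}) fails, the uniformly rotating square is not in the closure of $\cS(\cR)$.
\end{proposition}

\subsection{Unrestricted radii}
We shall see that the closure of the soliton motions is invariant under double B\"acklund transformations, and that these move it in a dense set of directions. The passage from directions to density by means of nearest points is an idea from nonsmooth control theory; compare \cite{Ledyaev}.

Fix $I=[-S,S]$ and an integer $m\geq2$. The maps $\bT=(T_{-1},T_0):I\to\Sigma$ of Sobolev class $H^m$ form a connected Hilbert manifold $\cM$, in which smooth maps are dense. A tangent vector at $\bT$ is a pair of $H^m$ vector functions orthogonal to $T_{-1}$ and $T_0$ respectively. For $Z\in H^m(I;\g)$ put
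\begin{equation}\label{Dlambda}
 D_\lambda Z=\Bigl(\vc\bigl\{Z-(\lambda-T_{-1})^{-1}Z(\lambda-T_{-1})\bigr\},\
 \vc\bigl\{(\lambda-T_0)Z(\lambda-T_0)^{-1}-Z\bigr\}\Bigr).
\end{equation}
If $Z$ has vector part $q$ and bivector part $\beta$, the second component is $(q-T_0qT_0+\lambda[\beta,T_0])/(\lambda^2-1)$, which is orthogonal to $T_0$. The first component is similar. So $D_\lambda Z$ is a tangent vector. The next lemma is a completeness statement for squared eigenfunctions, in the spirit of \cite{Kaup}, on a finite time interval. It is proved in the Appendix.
\begin{lemma}\label{lem:complete}
Let $\bT\in\cM$, and let $\ell$ be a continuous linear functional on the tangent space at $\bT$. Suppose that $\ell(D_\lambda Q)=0$ for all $\lambda>0$, $\lambda\neq1$, and all $\g$-valued solutions of $Q'=[V_0,Q]$. Then $\ell=0$.
\end{lemma}

\noindent\textbf{Proof of Proposition \ref{prop:runge}.}\ Let $\cC\subset\cM$ be the closure of the set of pairs $(T_{-1},T_0)$ of soliton motions. Since $S$ and $m$ are arbitrary and $\gamma_0'=v_0$, Lemma \ref{lem:free} shows that it is enough to prove $\cC=\cM$.

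Let $\bT\in\cM$, and let $a^\circ\neq b^\circ$ be vectors whose lengths are not $0$ or $1$. Solving (\ref{B2}) at $l=0$ with these initial values and then using (\ref{B1}), we obtain $a_l$ and $b_l$ for $l=-1,0,1$. They differ everywhere, by their lengths or by uniqueness. Put
\[
 \Gamma(\bT;a^\circ,b^\circ)=(T_l+X_{l+1}-X_l)_{l=-1,0},\qquad X_l=(|b^\circ|^2-|a^\circ|^2)(b_l-a_l)^{-1}.
\]
By the standard dependence theorems for ordinary differential equations, $\Gamma$ is continuous as a map into $H^m(I;\R^{2d})$, and smooth in $(a^\circ,b^\circ)$.

We claim that $\Gamma(\bT;a^\circ,b^\circ)\in\cC$ whenever $\bT\in\cC$. By continuity we may assume that $\bT$ comes from an $N$-soliton motion, and that $|a^\circ|$, $|b^\circ|$ and its radii are all distinct. The map $x\mapsto(\cdots(x^{[y_1]})\cdots)^{[y_N]}$ at $(l,s)=(0,0)$ is a homeomorphism of every sphere of a new radius $r$. The vectors $\xi/\eta$ of (\ref{data}) fill this sphere except for the point $re$. So after a further small perturbation, $a^\circ$ and $b^\circ$ are images of such vectors. Then $\Gamma$ comes from an $(N+2)$-soliton motion by (\ref{conj}) and (\ref{XG}). This proves the claim.

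Suppose now that $\cC\neq\cM$. Since $\cM$ is connected, $\cC$ has a boundary point. Take a closed ball $\mathcal{B}$ centered there in a chart. We use the following theorem \cite{Edelstein}: for a nonempty closed subset of a uniformly convex Banach space, the points that have a nearest point in the subset are dense. It gives a point outside $\cC$ which has a nearest point $\bT$ in $\cC\cap\mathcal{B}$, and which is so close to the center that $\bT$ is interior to $\mathcal{B}$. The inner product with the difference of these two points is a functional $\ell\neq0$. It annihilates the velocity at $\bT$ of every differentiable curve in $\cC$ through $\bT$.

Take $a^\circ\neq b^\circ$ of the same length $r$. The curve $t\mapsto\Gamma(\bT;a^\circ,\sqrt{1+t/r^2}\,b^\circ)$ lies in $\cC$ and passes through $\bT$ at $t=0$. Its velocity there is $(q_{l+1}-q_l)_{l=-1,0}$, where $q_l=(b_l-a_l)^{-1}$. Since $q_l\perp a_l+b_l$, the element
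\[
 Q_l=q_l\,(2r-a_l-b_l)
\]
belongs to $\g$, and $\vc Q_l=2rq_l$. It acts as $1$ on $\ker(b_l-r)$ and as $-1$ on $\ker(a_l-r)$. These spaces are complementary, and by Lemma \ref{lem:eigen} they are transported by (\ref{lax}) at $\lambda=r$. Hence
\[
 Q_0'=[V_0,Q_0],\qquad Q_{l+1}=(r-T_l)Q_l(r-T_l)^{-1}\quad(l=-1,0).
\]
This holds for smooth $\bT$, and so for all $\bT\in\cM$ by continuity. The velocity is therefore $D_rQ_0/(2r)$, and $\ell(D_rQ_0)=0$.

For orthonormal $e_1,e_2$ and $|\theta|<\pi/2$, the choice $b^\circ,a^\circ=r(\pm e_1\cos\theta+e_2\sin\theta)$ gives $Q_0(0)=(e_1-e_1e_2\sin\theta)/\cos\theta$. These elements span $\g$. Lemma \ref{lem:complete} now gives $\ell=0$, a contradiction.\qed

\subsection{Sufficiency}
We write the soliton motions through an equation of Gel'fand-Levitan-Marchenko type (compare \cite{TUW}), and apply the classical duality proof of M\"untz's theorem to its kernel.

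\medskip
\noindent\textbf{Proof of Proposition \ref{prop:suff}.}\ For an $N$-soliton motion, put $\Delta_\pm(\lambda)=\prod_j(\lambda\pm r_j)$ and
\begin{equation}\label{M}
 G(\lambda)\left(\frac{E_-}{\Delta_-(\lambda)}+\frac{E_+}{\Delta_+(\lambda)}\right)
 =1+\sum_j\left(\frac{\alpha_j}{\lambda-r_j}+\frac{\beta_j}{\lambda+r_j}\right).
\end{equation}
The residues satisfy $\alpha_j=\alpha_jE_-$ and $\beta_j=\beta_jE_+$. By (\ref{kernel}) and (\ref{vac}), $G(r_j)E_-=-G(r_j)E_+c_j$ and $G(-r_j)E_+=G(-r_j)E_-c_j$. With $\kappa_j=\Delta_+(r_j)/\prod_{i\neq j}(r_j-r_i)\neq0$, these conditions read
\[
 \alpha_j=-\Bigl(E_++\sum_i\frac{\beta_i}{r_i+r_j}\Bigr)\kappa_jc_j,\qquad
 \beta_j=-\Bigl(E_--\sum_i\frac{\alpha_i}{r_i+r_j}\Bigr)\kappa_jc_j .
\]
We add them and use $\beta_i-\alpha_i=(\alpha_i+\beta_i)e$. Then $K(y)=-\sum_j(\alpha_j+\beta_j)\exp(-r_jy)$ satisfies
\begin{equation}\label{GLM}
 K(y)+\int_0^\infty K(t)\,e\,F(t+y)\,dt=F(y),\qquad F(y)=\sum_j\kappa_ja_j\,\psi_l(s;r_j)\exp(-r_jy).
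\end{equation}
The coefficient of $\lambda^{-1}$ in (\ref{M}) gives $X=K(0)-e\sum r_j$. So $\gamma=(l+s)e+K(0)$ up to a constant translation.

Let $\mathcal{F}$ be the Banach space of bounded continuous integrable functions on $[0,\infty)$, with the norm $\|\ \|_\infty+\|\ \|_1$. If $F$ is an $e^\perp$-valued function of this class, the matrix $eF(y)$ is skew-symmetric. The integral operator $\mathcal{H}_F$ in (\ref{GLM}) is then skew-adjoint on the $L^2$ space of matrix functions, with norm at most $\|F\|_1$. Thus $\|(1+\mathcal{H}_F)^{-1}\|\leq1$. It follows that $K\in L^2$, and with it $K(0)=F(0)-\int_0^\infty KeF\,dt$, is a Lipschitz function of $F$ on bounded sets.

Shifts of $l$ and $s$ preserve $\cS(\cR)$, so we need only approximate on a window $W=\{0\leq l\leq S,\ 0\leq s\leq S\}$. Regard
\[
 \Phi(r)=\psi_l(s;r)\exp(-ry)
\]
as an element of $C(W;\mathcal{F})$. The coefficients $\kappa_ja_j\in e^\perp$ in (\ref{GLM}) can be prescribed freely. Hence it remains to show that, for each $r>0$ with $r\neq1$, $\Phi(r)$ lies in the closed span of $\Phi(\cR)$. Since we can take real parts, we may use complex scalars.

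Let $\ell$ be a continuous linear functional vanishing on $\Phi(\cR)$. The function $\varphi(r)=\ell(\Phi(r))$ is holomorphic on the connected domain $\Omega=\{\re r>0,\ r\neq1\}$, where
\[
 \|\Phi(r)\|\leq\Bigl(1+\frac1{\re r}\Bigr)\max_{0\leq s\leq S}\exp\bigl(-s\re\omega(r)\bigr).
\]
On the half plane $\re r>1$ we have $\re\omega>0$, so $\varphi$ is bounded. On the disc $\re(1/r)>1$ we have $\re\omega<0$ and $\re r>|r|^2$, so $r^2\exp(S\omega(r))\varphi(r)$ is bounded. If $\varphi\not\equiv0$, the Blaschke condition in these two domains gives
\[
 \sum_{r\in\cR,\ r>1}\frac{r-1}{r^2}<\infty,\qquad \sum_{r\in\cR,\ r<1}r(1-r)<\infty,
\]
contrary to (\ref{muntz}). Hence $\varphi\equiv0$, and the Hahn-Banach theorem completes the proof.\qed

\subsection{Necessity}
To a soliton motion we attach $Q(s,\lambda)=G(\lambda)\,e\,G(\lambda)^{-1}$, evaluated at $l=0$. By (\ref{XG}) it is rational in $\lambda$ and finite at infinity, with at most simple poles at $\pm r_j$, and $Q^2=1$. For imaginary $\lambda$ each factor of $G$ is a multiple of a unitary matrix, so $\|Q\|=1$. For real $\lambda$ we have $Q\in\g$, because $(\lambda-y)Z(\lambda+y)=\lambda^2Z+\lambda[Z,y]-yZy\in\g$ for $y\in\R^d$ and $Z\in\g$. Finally, $G'=V_0G+G(\lambda-e)^{-1}e$, and the residue of this equation at $\lambda=1$ is $P_+G(1)=G(1)E_+$. Therefore
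\begin{equation}\label{Q}
 Q'=[V_0,Q],\qquad Q(s,1)=2P_+(s)-1 .
\end{equation}
Put $\Omega'=\{\re\lambda>0,\ |\lambda-1|>1/4\}$. The following bound is proved in the Appendix.
\begin{lemma}\label{lem:bound}
Suppose that (\ref{muntz}) fails, and that $\gamma^{(n)}\in\cS(\cR)$ converge to a motion for which $v_{-1},v_0,v_1$ are bounded on $\R$. Then there is a holomorphic function $f\not\equiv0$ on $\Omega$, and a constant $C_\mathcal{K}$ for each compact $\mathcal{K}\subset\Omega'$, such that
\[
 \limsup_{n\to\infty}\ \sup_{\lambda\in\mathcal{K}}\|f(\lambda)Q^{(n)}(s_0,\lambda)\|\leq C_\mathcal{K}\qquad\text{for every }s_0\in\R .
\]
\end{lemma}

\noindent\textbf{Proof of Proposition \ref{prop:nec}.}\ Identify the plane of orthonormal vectors $e_1,e_2$ with $\C$. The rotating square is the motion $\gamma_l(s)=(\sqrt{-1})^{l-1}\exp(2\sqrt{-1}s)/\sqrt2$. At $s=0$ it has $v_0=\sqrt2e_1$ and $T_0=(e_1+e_2)/\sqrt2$, and it evolves by conjugation with $R=\exp(se_2e_1)$. Thus
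\begin{equation}\label{J}
 R^{-1}V_0R-R^{-1}R'=-\frac{1+\lambda J}{\lambda^2-1},\qquad J=e_1(\sqrt2-\lambda e_2),\qquad J^2=2-\lambda^2 .
\end{equation}
Suppose that $\gamma^{(n)}\in\cS(\cR)$ converge to it. By Lemma \ref{lem:bound} and Montel's theorem, we may assume that $fQ^{(n)}(0,\cdot)$ converges locally uniformly on $\Omega'$ to $fQ^\infty$, with $Q^\infty$ meromorphic.

Fix a real $\lambda\in(5/4,\sqrt2)$ with $f(\lambda)\neq0$. Then $Q^\infty\in\g$ and $(Q^\infty)^2=1$. By (\ref{Q}) and (\ref{J}),
\[
 Q^{(n)}(s,\lambda)\longrightarrow R\exp(-\kappa sJ)\,Q^\infty\exp(\kappa sJ)R^{-1},\qquad\kappa=\frac{\lambda}{\lambda^2-1}.
\]
By Lemma \ref{lem:bound} this limit is bounded for $s\in\R$. Since $R$ is orthogonal and $J$ is diagonalizable with real eigenvalues, $Q^\infty$ commutes with $J$.

Now $J=\sqrt{2-\lambda^2}\,ge_1g^{-1}$, where $g=\exp(te_2)$ and $\tanh2t=\lambda/\sqrt2$. The element $g^{-1}Q^\infty g\in\g$ commutes with $e_1$, so it equals $ce_1+\beta$ with $c\in\R$ and $\beta\in\Lambda^2e_1^\perp$. The scalar part and the odd part of its square give $c^2-|\beta|^2=1$ and $c\beta=0$. Hence $Q^\infty=\pm J/\sqrt{2-\lambda^2}$, and
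\[
 \bigl(\tr Q^\infty J\bigr)^2=2-\lambda^2 .
\]
By the identity theorem this holds throughout the connected domain $\Omega'$. But the square of a meromorphic function cannot have a simple zero at $\sqrt2\in\Omega'$.\qed

\begin{remark}\rm
The radii $2,3,4,\ldots$ suffice to approximate every motion, including breathers and closed polygons. So do the radii $1+1/n$, and any infinite subset of a compact interval in $(0,\infty)\setminus\{1\}$. The radii $4,9,16,\ldots$ do not suffice, and neither do $1+1/n^2$. Our proof gives no estimate of the number of solitons needed for a given accuracy.
\end{remark}

\appendix
\section{Proofs of Lemmas \ref{lem:complete} and \ref{lem:bound}}
Both proofs use a gauge in which the residue of $V_0$ at $\lambda=1$ is constant. Fix $s_0$, and solve $U'=[P_+',P_+]U$ with $U(s_0)=1$. Since $P_+^2=P_+$, we have $U^{-1}P_+U=P:=P_+(s_0)$. Since $[P_+',P_+]\in\g$, conjugation by $U$ preserves $\g$. By (\ref{V0}),
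\begin{equation}\label{gauge}
 U^{-1}V_0U-U^{-1}U'=-\zeta P+B(s,\lambda),\qquad \zeta=\frac1{\lambda-1},
\end{equation}
where $B$ is holomorphic for $|\lambda-1|<2$.

\subsection{Lemma \ref{lem:complete}}
We complexify all spaces and write $H^j=H^j(I;\g\otimes\C)$. The operator $D_\lambda$ is rational in $\lambda$. It vanishes at infinity and has simple poles at $\pm1$. Its residue at $\lambda=1$ is
\begin{equation}\label{res}
 Z\longmapsto\tfrac12\bigl(-\vc\,(1+T_{-1})Z(1-T_{-1}),\ \vc\,(1-T_0)Z(1+T_0)\bigr).
\end{equation}
We need two properties of this map. First, it vanishes if $Z$ commutes with $P_+$, because such a $Z$ preserves $\ker(T_0-1)$ and $\ker(T_{-1}+1)$. Second, it is onto the tangent space. Indeed, by (\ref{basic}) it sends $(1-T_{-1})a+(1+T_0)b$, with $a\perp T_{-1}$ and $b\perp T_0$, to $(2v_0^{-1}bv_0^{-1},-2v_0^{-1}av_0^{-1})$. The map $a\mapsto v_0^{-1}av_0^{-1}$ is invertible and interchanges $T_{-1}^\perp$ and $T_0^\perp$.

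For $\lambda\ne\pm1$ on the Riemann sphere, let $L_\lambda=\partial_s-\ad V_0:H^m\to H^{m-1}$. Solving with zero initial value gives a right inverse of $L_\lambda$ which is holomorphic in $\lambda$. By the hypothesis and analytic continuation, $\ell D_\lambda$ vanishes on $\ker L_\lambda$ for all such $\lambda$. Hence there is a unique continuous functional $Y_\lambda$ on $H^{m-1}$ with
\begin{equation}\label{Y}
 Y_\lambda L_\lambda=\ell D_\lambda .
\end{equation}
It is holomorphic in $\lambda$, and $Y_\infty=0$. We show that its singularities at $\pm1$ are removable. Then $Y_\lambda=0$ by Liouville's theorem, and $\ell=0$ because (\ref{res}) is onto. We treat $\lambda=1$; the other point is handled in the same way with $P_-$.

After conjugation by $U$, which preserves $H^m$ and $H^{m-1}$, we have $L_\lambda=\partial_s+\zeta\ad P-\ad B$. Here $B$ is of class $H^{m-1}$, hence continuous. Since $(\ad P)^3=\ad P$, we can choose a Hermitian norm on $\g\otimes\C$ for which $\ad P$ is self-adjoint, with eigenvalues $0,\pm1$. Let $M>0$ bound $\|\ad B\|$ for $s\in I$ and $|\lambda-1|\leq1/4$, and extend $B$ by zero outside $I$.

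For each $\zeta$ there is $c\in[0,13M]$ at distance at least $2M$ from $0$ and $\pm\re\zeta$. By the Fourier transform, $\partial_s+c+\zeta\ad P$ has an inverse of norm at most $1/(2M)$ on $L^2(\R)$. So $L_\lambda+c$ has an inverse of norm at most $1/M$. Conjugating by $\exp(cs)$ and restricting to $I$, we obtain for each $g\in H^{m-1}$ a solution of $L_\lambda Z=g$ with $\|Z\|_{L^2}\leq C\|g\|_{L^2}$, where $C$ is independent of $\lambda$. Using the equation $m$ times, we get $\|Z\|_{H^m}\leq C|\zeta|^m\|g\|_{H^{m-1}}$. By (\ref{Y}), $\|Y_\lambda\|\leq C|\zeta|^{m+1}$. Thus $\lambda=1$ is at worst a pole.

Suppose that it has order $n\geq1$, with leading term $\zeta^nY$, $Y\neq0$. The coefficient of $\zeta^{n+1}$ in (\ref{Y}) shows that $Y\ad P=0$ on $H^m$, hence on $H^{m-1}$. So $Y=Y\pi$, where $\pi=1-(\ad P)^2$ is the projection onto $\ker\ad P$. If $Z\in\pi H^m$, then both $D_\lambda Z$ and $L_\lambda Z$ are regular at $\lambda=1$, and the coefficient of $\zeta^n$ gives
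\[
 Y\bigl(Z'-\pi[B(\cdot,1),Z]\bigr)=0 .
\]
The ordinary differential operator in the parentheses maps $\pi H^m$ onto $\pi H^{m-1}$. Hence $Y=0$, a contradiction.\qed

\subsection{Lemma \ref{lem:bound}}
Fix $s_0$ and use the gauge (\ref{gauge}) for $\gamma^{(n)}$, dropping the index $n$. By (\ref{basic}), $P_+$ and $P_+'$ are bounded in terms of $v_{-1},v_0,v_1$. Hence, once $n$ is large enough (depending on $s_0$), $P$, $U^{\pm1}$ and $B$ are bounded for $|s-s_0|\leq1$ and $|\lambda-1|\leq1/4$ by constants independent of $n$ and $s_0$. Write $B=(B_{ij})$ in block form with respect to the range and the kernel of $P$. Let $M\geq1$ be such a bound for the four blocks, and put $\delta=1/(5M)$.

We first construct $f$, by a device from the theory of M\"untz approximation \cite{LK}. Let
\[
 \chi(t)=(1-t)\frac{\sinh\pi t}{\pi t}.
\]
For real $y$ we have $(1+y^2)\sin^2\pi y\leq\pi^2y^2$. This is clear for $|y|\geq1$, and for $|y|\leq1$ it follows from $0\leq\sin(\pi y)/(\pi y)\leq1-y^2$. So $|\chi|\leq1$ on the imaginary axis, and $|\chi(t)|\leq\exp(\pi|\re t|)$ by the Phragm\'en-Lindel\"of theorem. Since (\ref{muntz}) fails, the part $\cR_1$ of $\cR$ in a small neighborhood of $1$ satisfies $\pi\sum_{\cR_1}|r-1|\leq\delta$. The rest of $\cR$ is the zero set of a Blaschke product $b$ of the right half plane. The function
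\[
 f(\lambda)=b(\lambda)\prod_{r\in\cR_1}\chi\bigl((r-1)\zeta\bigr)
\]
is holomorphic and not identically zero on $\Omega$. It vanishes on $\cR$, is independent of $n$ and $s_0$, and satisfies
\begin{equation}\label{f}
 |f(\lambda)|\leq\exp(\delta|\re\zeta|).
\end{equation}
In particular $fQ$ is holomorphic on $\Omega$.

Next we approximate $Q$ near $\lambda=1$. The graphs $\phi_2=\rho_1\phi_1$ and $\phi_1=\rho_2\phi_2$ are transported by $\phi'=(-\zeta P+B)\phi$ if and only if
\begin{equation}\label{riccati}
\begin{split}
 \rho_1'&=\zeta\rho_1+B_{21}+B_{22}\rho_1-\rho_1B_{11}-\rho_1B_{12}\rho_1,\\
 \rho_2'&=-\zeta\rho_2+B_{12}+B_{11}\rho_2-\rho_2B_{22}-\rho_2B_{21}\rho_2 .
\end{split}
\end{equation}
For $\pm\re\zeta\geq0$ we solve these equations towards $s_0$, starting from $\rho_1(s_0\pm\delta)=0$ and $\rho_2(s_0\mp\delta)=0$. The terms containing $\zeta$ cause no growth in these directions. As long as $\|\rho_i\|\leq1/2$, Duhamel's formula therefore gives $\|\rho_i\|\leq9M\delta/4<1/2$. So the solutions reach $s_0$ with this bound. Put
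\[
 Q_\pm(\lambda)=\begin{bmatrix}1&\rho_2\\\rho_1&1\end{bmatrix}
 \begin{bmatrix}1&0\\0&-1\end{bmatrix}
 \begin{bmatrix}1&\rho_2\\\rho_1&1\end{bmatrix}^{-1}\quad\text{at }s=s_0 .
\]
This function is holomorphic in the half disc $|\lambda-1|<1/4$, $\pm\re\zeta>0$, and continuous on its closure except at $\lambda=1$. It is bounded there independently of $n$ and $s_0$.

Now fix $n$. By (\ref{Q}), for $\lambda$ close enough to $1$ and $|s-s_0|\le\delta$, the eigenspaces of $U^{-1}QU$ are graphs of solutions $\hat\rho_1,\hat\rho_2$ of (\ref{riccati}) with norm at most $1/2$. Gronwall's inequality gives $\|\hat\rho_i(s_0)-\rho_i(s_0)\|\leq\exp(3M\delta-\delta|\re\zeta|)$. By (\ref{f}), $f\cdot(Q(s_0,\cdot)-Q_\pm)$ is thus bounded near $\lambda=1$ in each half disc.

For $\mu\in\mathcal{K}$ put $g(\lambda)=f(\lambda)/((\lambda-\mu)(\lambda+1))$, and write $Q=Q(s_0,\lambda)$. For $0<t<1/4$ we have
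\[
 \oint_{|\lambda-1|=1/4}gQ\,d\lambda=\oint_{|\lambda-1|=t}gQ\,d\lambda .
\]
On the right we may replace $Q$ by $Q_\pm$ on the two half circles, with an error tending to zero with $t$. We then apply Cauchy's theorem to $gQ_\pm$ in the two half annuli. This leaves integrals over the half circles of radius $1/4$, where $|f|\leq\exp(4\delta)$, and over segments of the line $\re\lambda=1$, where $|f|\leq1$. Hence the left side is bounded independently of $n$, $s_0$ and $\mu\in\mathcal{K}$.

Finally, $fQ$ is bounded and holomorphic on $\Omega'$. Cauchy's formula expresses $f(\mu)Q(s_0,\mu)/(\mu+1)$ by the integral just estimated and the integral of $gQ$ over the imaginary axis. On that axis $\|Q\|=1$ and $|f|\leq\exp\delta$, so the latter integral is uniformly bounded as well. This proves the lemma.\qed

\end{document}
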